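\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\pdi}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Zero Products of Toeplitz Operators on the Hardy Space of
Tube Type Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the zero-product problem for two Toeplitz operators with
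arbitrary bounded symbols on the Hardy space of every bounded symmetric
domain of tube type: if neither symbol is zero, the product has infinite
rank. If such a product is compact, then it is injective, and this property
characterizes the tube type domains among all bounded symmetric domains.
The zero-product theorem also covers Wiener--Hopf operators on symmetric
cones and Toeplitz operators on the symmetrized polydisc and the tetrablock.
The main tool is a uniqueness theorem for functions whose Fourier transform
vanishes on a symmetric cone.
\end{abstract}

\section{Introduction}

Let $D\subset\bC^n$ be a bounded symmetric domain in its Harish-Chandra
realization. Let $S$ be its Shilov boundary, with the probability measure
invariant under the linear automorphisms of $D$. The Hardy space $H^2(S)$ is
the closure of the holomorphic polynomials in $L^2(S)$. If $P$ denotes the
orthogonal projection onto this subspace, the Toeplitz operator with symbol
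$f\in L^\infty(S)$ is
\[
T_fu=P(fu),\quad u\in H^2(S).
\]

The \emph{zero-product problem} asks whether $T_{f_1}\cdots T_{f_m}=0$
forces one of the symbols to be zero. It is posed for Hardy, Bergman and
Fock spaces alike; see \cite[Problem 1.1]{Qin}. On the Hardy space of the
disc the answer is affirmative. This was proved by Brown and Halmos
\cite{BH} for $m=2$ and by Aleman and Vukoti\'c \cite{AV} for all $m$.
Ding \cite{Ding} proved it for two operators on the polydisc. On Bergman
spaces there are affirmative answers for harmonic symbols \cite{AC,WZ},
whereas on the Fock space over $\bC^n$, $n\geq2$, the answer is negative
already for two factors \cite{Qin}.

For domains of higher rank, the $C^*$-algebras generated by Toeplitz
operators with continuous symbols are well understood
\cite{BC,MR,Up84}. More recently, algebraic properties of Toeplitz
operators with bounded symbols have been studied on these domains and on
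their quotients by finite groups \cite{DS,GS,JKMP,KMP}. To our knowledge,
however, the zero-product problem for $H^2(S)$ has not been decided for any
irreducible domain other than the disc, even for two factors.

The obstacle is easy to locate. On the circle, $T_fT_g=0$ implies $fg=0$,
and a nonzero symbol that vanishes on a set of positive measure gives an
injective operator. The second statement fails in several variables.
On $\bT^2$, for instance, a symbol $\cj{z_1}\varphi(z_2)$ may vanish on
a large open set, and its Toeplitz operator annihilates every function
of $z_2$.

In this paper we solve the problem for two factors on all domains of
\emph{tube type}. These are the finite products of Lie balls, of unit balls
of square matrices, of symmetric matrices and of skew-symmetric matrices of
even size, and of the exceptional domain of dimension $27$. We prove that,
for nonzero $f,g\in L^\infty(S)$, the operator $T_fT_g$ has infinite rank,
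and that it is injective with dense range whenever it is compact. The
statement about the rank remains true if we insert between $T_f$ and $T_g$
any number of Toeplitz operators whose symbols vanish only on null sets.

The proof rests on a geometric strengthening of the relation $fg=0$. For a
Lie ball, viewed in Minkowski space, it says that the sets $\{f\neq0\}$ and
$\{g\neq0\}$ are not joined by light rays, up to null sets. We show that
this stronger relation does imply injectivity.

Section \ref{sec: Preliminaries} collects the facts about Jordan algebras
and Hardy spaces that we need. In Section \ref{sec: Disjoint} we define the
geometric relation, called $\Delta$-disjointness, and prove the uniqueness
theorem attached to it. Section \ref{sec: Faces} reduces a compact product
to zero products in lower rank.

The main theorem is proved in Section \ref{sec: Zero products}, together
with its versions for Wiener--Hopf operators, the symmetrized polydisc and
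the tetrablock. In Section \ref{sec: Non tube} we show that the injectivity
of compact products fails on every domain that is not of tube type.

\section{Preliminaries}
\label{sec: Preliminaries}

\subsection{Euclidean Jordan algebras}

Our reference for this material is \cite[Chapters III, IV and X]{FK}.
Let $V$ be a Euclidean Jordan algebra, not necessarily simple, with unit $e$
and rank $r$. A \emph{Jordan frame} is a family $c_1,\ldots,c_r$ of
mutually orthogonal primitive idempotents with sum $e$. Every $x\in V$ can
be written as
\[
x=\lambda_1(x)c_1+\cdots+\lambda_r(x)c_r,\quad
\lambda_1(x)\geq\cdots\geq\lambda_r(x),
\]
for some Jordan frame. The eigenvalues $\lambda_j(x)$ are uniquely
determined and continuous, and $\lambda_j(x+te)=\lambda_j(x)+t$ for
$t\in\bR$. The functions
\[
\tr x=\sum_{j=1}^r\lambda_j(x),\qquad
\Delta(x)=\prod_{j=1}^r\lambda_j(x)
\]
are homogeneous polynomials of degrees $1$ and $r$, which we extend to the
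complexification of $V$. We use the inner product $\pdi{x,y}=\tr(xy)$, for
which multiplication by any element of $V$ is a symmetric operator.

The \emph{symmetric cone} of $V$ is the open convex cone
$\Omega=\{x\colon\lambda_r(x)>0\}$, and $T_\Omega=V+i\Omega$ is the tube
over it. We will use the following facts.
\begin{enumerate}
\item[(J1)] An element $\xi$ belongs to $\Omega$ if and only if
$\pdi{\xi,y}>0$ for all $y\in\cj\Omega\setminus\{0\}$. Multiplication by an
element of $\cj\Omega$ is positive semidefinite.
\item[(J2)] If $c$ is a primitive idempotent, then
$V_c=\{x\in V\colon cx=0\}$ is a Euclidean Jordan algebra of rank $r-1$
with unit $e-c$. Adding $c$ to a Jordan frame of $V_c$ gives a Jordan frame
of $V$. Hence the inner product of $V_c$ is inherited from $V$, and its cone
$\Omega_c$ satisfies $\cj{\Omega_c}=\cj\Omega\cap V_c$.
\item[(J3)] The polynomial $\Delta$ has no zeros in $T_\Omega$.
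\end{enumerate}

The set $\cN=\{x\in V\colon\Delta(x)=0\}$ is closed, has measure zero and
satisfies $\cN=-\cN$. By the spectral decomposition,
\begin{equation}\label{null cone}
\cN=\bigcup_cV_c,
\end{equation}
where $c$ runs over the primitive idempotents. For the Jordan algebra
associated with a Lie ball, $\Omega$ is the interior of the forward light
cone and $\cN$ is the double light cone.

All sets and functions below are Borel, and $|E|$ is the Lebesgue measure of
$E$. In inductive arguments we allow $V=\{0\}$. In that case $\Omega=\{0\}$,
the measure is a point mass and $L^2(V)=\bC$.

\subsection{The spaces $H^2(V)$ and $H^2_\chi(V)$}
\label{Hardy spaces}

With $\hat u(\xi)=\int_Vu(x)e^{-i\pdi{x,\xi}}dx$, we set
\[
H^2(V)=\{u\in L^2(V)\colon\hat u=0\text{ a.e.\ outside }\Omega\}.
\]
We keep the letter $P$ for the orthogonal projection onto $H^2(V)$ and put
$T_fu=P(fu)$ for $f\in L^\infty(V)$ and $u\in H^2(V)$. In products of
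operators, $f$ also stands for multiplication by $f$.

By the Paley--Wiener theorem \cite[Chapter IX]{FK}, $H^2(V)$ consists of the
$L^2$ boundary values of the holomorphic functions $u$ on $T_\Omega$ such
that $\sup_{y\in\Omega}\|u(\cdot+iy)\|_2<\infty$. Consequently,
\begin{equation}\label{multiplier}
\varphi H^2(V)\subset H^2(V)
\end{equation}
whenever $\varphi$ is bounded and continuous on $V+i\cj\Omega$ and
holomorphic in $T_\Omega$. We also recall the following known fact.

\begin{lem}\label{nonvanishing}
If $u\in H^2(V)$ vanishes on a set of positive measure, then $u=0$.
\end{lem}
\begin{proof}
Since $\pdi{\xi,e}>0$ on $\Omega$, the restriction of $u$ to almost every
line parallel to $e$ belongs to the Hardy space of the upper half-plane, and
$u(\cdot+ie)$ is obtained from it by the Poisson integral. By the uniqueness
theorem in one variable, $u$ vanishes almost everywhere on each line of a
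family of positive measure. Thus the real analytic function $u(\cdot+ie)$
vanishes on a set of positive measure, and so $u=0$.
\end{proof}

Every tube type domain $D$ is the image of some $T_\Omega$ under the Cayley
transform $p(z)=(z-ie)(z+ie)^{-1}$, which maps $V$ onto a subset of full
measure of $S$. There is a nonvanishing weight $\omega$, invariant under the
automorphisms of $V$, such that
\begin{equation}\label{Cayley}
u\longmapsto\omega\cdot(u\circ p)
\end{equation}
is a unitary operator from $L^2(S)$ onto $L^2(V)$ carrying $H^2(S)$ onto
$H^2(V)$. See \cite[Chapter X]{FK} for simple $V$; the general case follows
by taking tensor products. This operator transforms $T_f$ into
$T_{f\circ p}$, so we may work on $V$.

In order to treat quotient domains at the same time, we fix a finite group
$G$ of automorphisms of $V$ and a homomorphism $\chi\colon G\to\bT$. The
Hardy space of $D$ itself corresponds to the trivial group. The elements of
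$G$ are orthogonal maps preserving $\Omega$. Hence the unitary operators
$U_\sigma u=u\circ\sigma^{-1}$, $\sigma\in G$, commute with $P$. For a
subgroup $K\subset G$ consider the orthogonal projection
\[
Q_K=\frac1{\#K}\sum_{\sigma\in K}\cj{\chi(\sigma)}\,U_\sigma,
\]
and define $H^2_\chi(V)=Q_GH^2(V)$. This subspace reduces $T_f$ for every
$G$-invariant symbol $f$.

\section{$\Delta$-disjoint sets}
\label{sec: Disjoint}

We say that two sets $E,F\subset V$ are \emph{$\Delta$-disjoint} if
\[
|E\cap(F+v)|=0\quad\text{for every }v\in\cN.
\]
This relation is symmetric. For $V=\bR$ it just means $|E\cap F|=0$.

Throughout this section $r\geq1$, and $E$, $F$ are $\Delta$-disjoint sets
with $|F|>0$. Our aim is to construct many holomorphic functions on
$T_\Omega$ whose imaginary parts are bounded on $V$ and vanish on $E$. For
$V=\bR$ they are the Cauchy integrals of bounded real functions carried by
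$F$, a classical device in boundary uniqueness theorems.

For $z$ in the complexification of $V$, factor
$\Delta(z+se)=\prod_{j=1}^r(\mu_j(z)+s)$, and consider the rational function
\[
\tau(z)=\frac1{\Delta(z)}\,\frac{d}{ds}\Big|_{s=0}\Delta(z+se)
=\sum_{j=1}^r\frac1{\mu_j(z)}.
\]
In particular,
\begin{equation}\label{tau real}
\tau(x+se)=\sum_{j=1}^r\frac1{\lambda_j(x)+s},\quad x\in V,\ s\in\bC.
\end{equation}
Let $\eps>0$ and $z\in i\eps e+V+i\cj\Omega$. If $\im\mu<\eps$, then
$z-\mu e\in T_\Omega$. By (J3) we get $\im\mu_j(z)\geq\eps$ for all $j$, and
therefore $|\tau(z)|\leq r/\eps$.

Denote by $\mathcal F$ the real vector space of bounded real functions on
$V$ that have bounded support and vanish outside $F$. For
$\psi\in\mathcal F$ we define
\[
h_\psi(z)=\int_V\tau(z-y)\psi(y)\,dy,\quad z\in T_\Omega.
\]
By the above estimate, $h_\psi$ is holomorphic in $T_\Omega$ and bounded on
$i\eps e+V+i\cj\Omega$ for each $\eps>0$.

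\begin{lem}\label{Cauchy integral}
For every $\psi\in\mathcal F$ there is a bounded real function $\Psi$ on $V$
such that:
\begin{enumerate}
\item $\Psi=0$ almost everywhere on $E$.
\item For each $x\in V$, the function $t\mapsto\Psi(x-te)$ has bounded
support, and
\[
h_\psi(x+i\eps e)=\int_\bR\frac{\Psi(x-te)}{t+i\eps}\,dt,\quad\eps>0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $W=e^\perp$ and let $\rho$ be the orthogonal projection onto $W$. We
normalize the Lebesgue measure of $W$ so that $dv=da\,dt$ for $v=a+te$,
$a\in W$, $t\in\bR$. For $a\in W$ put
\[
\nu_j(a)=a-\lambda_j(a)e,\quad j=1,\ldots,r.
\]
Then $\nu_j(a)\in\cN$ and $\rho(\nu_j(a))=a$. We define
\[
\Psi(x)=\sum_{j=1}^r\int_W\psi(x-\nu_j(a))\,da.
\]
The integrands vanish unless $a\in\rho(x)-\rho(\supp\psi)$. This is a
compact set whose measure does not depend on $x$, so $\Psi$ is bounded. The
same set serves for all the points $x-te$, and the functions $\nu_j$ are
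bounded on it. Hence $\Psi(x-te)=0$ for large $|t|$. Moreover, by Tonelli's
theorem and $\Delta$-disjointness,
\[
\int_E|\Psi(x)|\,dx\leq
\|\psi\|_\infty\sum_{j=1}^r\int_W|E\cap(F+\nu_j(a))|\,da=0.
\]

Finally, using \eqref{tau real} and then replacing $t$ by $t-\lambda_j(a)$
in the $j$-th summand, we obtain
\begin{align*}
h_\psi(x+i\eps e)
&=\sum_{j=1}^r\int_W\int_\bR
\frac{\psi(x-a-te)}{\lambda_j(a)+t+i\eps}\,dt\,da\\
&=\sum_{j=1}^r\int_W\int_\bR
\frac{\psi(x-te-\nu_j(a))}{t+i\eps}\,dt\,da
=\int_\bR\frac{\Psi(x-te)}{t+i\eps}\,dt.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{exponentials}
For every $\psi\in\mathcal F$ the limit
\[
h_\psi^*(x)=\lim_{\eps\to0^+}h_\psi(x+i\eps e)
\]
exists for almost every $x\in V$, and it is real for almost every $x\in E$.
Furthermore, $e^{ih_\psi^*}$ is essentially bounded and
$e^{ih_\psi^*}H^2(V)\subset H^2(V)$.
\end{lem}
\begin{proof}
By Lemma \ref{Cauchy integral}, on each line parallel to $e$ we are dealing
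with the Cauchy integral of a bounded function with bounded support. Its
imaginary part is
\[
\im h_\psi(x+i\eps e)=-\int_\bR\frac{\eps\,\Psi(x-te)}{t^2+\eps^2}\,dt,
\]
which is bounded in absolute value by $\pi\|\Psi\|_\infty$. By the classical
theorems on Poisson and conjugate Poisson integrals, the limit exists almost
everywhere on each such line and has imaginary part $-\pi\Psi$. Fubini's
theorem and the first part of Lemma \ref{Cauchy integral} give the first two
assertions.

For fixed $\eps>0$, the function
$\varphi_\eps(z)=e^{ih_\psi(z+i\eps e)}$ is bounded and continuous on
$V+i\cj\Omega$ and holomorphic in $T_\Omega$, so it satisfies
\eqref{multiplier}. On $V$ we have
$|\varphi_\eps|\leq e^{\pi\|\Psi\|_\infty}$, independently of $\eps$. Thus,
for $k\in H^2(V)$, the functions $\varphi_\eps k\in H^2(V)$ converge in
$L^2(V)$ to $e^{ih_\psi^*}k$ by dominated convergence.
\end{proof}

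Fix a basis of $V$, and let $B_1,B_2,\ldots$ be the closed balls with
rational centers and rational radii. Let $\psi_\ell\in\mathcal F$ be the
indicator function of $F\cap B_\ell$. By Lemma \ref{exponentials}, there is
a set $E_0\subset E$ with $|E\setminus E_0|=0$ on which all the limits
$h^*_{\psi_\ell}$ exist and are real.

\begin{lem}\label{separation}
The Borel map
\[
\Theta\colon E_0\to\bR^\bN,\qquad
\Theta(x)=\big(h^*_{\psi_\ell}(x)\big)_{\ell\in\bN},
\]
is injective.
\end{lem}
\begin{proof}
Suppose that $\Theta(x)=\Theta(x')$. The open set
\[
O=V\setminus\big((x+\cN)\cup(x'+\cN)\big)
\]
has full measure, and the rational function
$R(y)=\tau(x-y)-\tau(x'-y)$ is continuous on it. If $B_\ell\subset O$, we
can let $\eps\to0$ under the integral sign in the definition of
$h_{\psi_\ell}$, at both $x$ and $x'$. This gives
\[
\int_{F\cap B_\ell}R(y)\,dy=0.
\]
By approximation, the same holds for every closed ball contained in $O$.
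Lebesgue's differentiation theorem shows that $R=0$ almost everywhere on
$F$. Since $|F|>0$, the rational function $R$ is identically zero.

Now take $y=x'-se$ with $s$ large and positive. By \eqref{tau real},
\[
\sum_{j=1}^r\frac1{\lambda_j(x-x')+s}=\frac rs.
\]
Comparing the poles of these two rational functions of $s$, we see that all
the eigenvalues of $x-x'$ are zero. Hence $x=x'$.
\end{proof}

We can now prove the uniqueness theorem.

\begin{thm}\label{uniqueness}
Let $E,F\subset V$ be $\Delta$-disjoint, with $|F|>0$. If $u\in L^2(V)$
vanishes almost everywhere outside $E$ and $\hat u=0$ almost everywhere on
$\Omega$, then $u=0$.
\end{thm}
\begin{proof}
The hypothesis on $\hat u$ means that $u\perp H^2(V)$. Choose a nonzero
$k\in H^2(V)$ and consider the finite complex measure $d\beta=k\cj u\,dx$ on
$E_0$.

Given $t_1,\ldots,t_L\in\bR$, the function
$\psi=t_1\psi_1+\cdots+t_L\psi_L$ belongs to $\mathcal F$, and $h_\psi^*$
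depends linearly on $\psi$. By Lemma \ref{exponentials},
\[
\int_{E_0}\exp\Big(i\sum_{\ell=1}^Lt_\ell h^*_{\psi_\ell}\Big)\,d\beta
=\pdi{e^{ih_\psi^*}k,u}=0.
\]
Thus every finite-dimensional marginal of the image measure $\Theta_*\beta$
has zero Fourier transform. It follows that $\Theta_*\beta=0$.

An injective Borel map between standard Borel spaces takes Borel sets to
Borel sets \cite[Corollary 15.2]{Kechris}. So, by Lemma \ref{separation},
$\beta(Y)=\Theta_*\beta(\Theta(Y))=0$ for every Borel set $Y\subset E_0$.
Hence $k\cj u=0$ almost everywhere, and $u=0$ by Lemma \ref{nonvanishing}.
\end{proof}

\begin{cor}\label{injective}
Let $f\in L^\infty(V)$ be nonzero. If $\{f\neq0\}$ is $\Delta$-disjoint from
a set of positive measure, then $T_f$ and $T_f^*$ are injective.
\end{cor}
\begin{proof}
If $T_fk=0$, then Theorem \ref{uniqueness} applies to $u=fk$ and
$E=\{f\neq0\}$. Thus $fk=0$, and $k=0$ by Lemma \ref{nonvanishing}. The same
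argument works for $T_f^*=T_{\cj f}$.
\end{proof}

\section{Limits along the faces of $\Omega$}
\label{sec: Faces}

In this section $r\geq1$. We translate the frequency variable to infinity in
a direction of $\cj\Omega$. Such limits are familiar from the structure
theory of Toeplitz and Wiener--Hopf $C^*$-algebras \cite{MR,Up84}. We prove
what we need directly, since our symbols are only measurable.

For $\eta\in V$ let $M_\eta$ be multiplication by $e^{i\pdi{x,\eta}}$ on
$L^2(V)$. If $\eta\neq0$, then $M_{t\eta}\to0$ weakly as $t\to\infty$, by
the Riemann--Lebesgue lemma. The operator $M_{t\eta}^*PM_{t\eta}$ is the
Fourier multiplier given by the indicator function of $\Omega-t\eta$. For
$\eta\in\cj\Omega$ these sets increase with $t$, and for $\eta\in\Omega$
their union is $V$.

\begin{lem}\label{limit cone}
Let $c$ be a primitive idempotent, and let $\xi_c$ denote the orthogonal
projection of $\xi\in V$ onto $V_c$. Then
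\[
\bigcup_{t>0}(\Omega-tc)=\{\xi\in V\colon\xi_c\in\Omega_c\}.
\]
\end{lem}
\begin{proof}
For $y\in\cj\Omega$ we have $\pdi{y,c}=\pdi{yc,c}$. By (J1), this number is
non-negative and vanishes only if $yc=0$. Hence, by (J2),
\[
\{y\in\cj\Omega\colon\pdi{y,c}=0\}=\cj{\Omega_c}.
\]
If $\xi+tc\in\Omega$, then $\pdi{\xi_c,y}=\pdi{\xi+tc,y}>0$ for all
$y\in\cj{\Omega_c}\setminus\{0\}$, and so $\xi_c\in\Omega_c$.

Conversely, let $\xi_c\in\Omega_c$. The compact sets
\[
\{y\in\cj\Omega\colon\tr y=1,\ \pdi{\xi+tc,y}\leq0\}
\]
decrease as $t$ increases. A point common to all of them would satisfy
$\pdi{y,c}=0$ and $\pdi{\xi_c,y}=\pdi{\xi,y}\leq0$, which is impossible.
Thus they are empty for large $t$, and then $\xi+tc\in\Omega$ by (J1).
\end{proof}

For a subgroup $K\subset G$ and $\eta\in V$ we write $K_\eta$ for the
stabilizer of $\eta$ in $K$.

\begin{lem}\label{limit operator}
Let $X$ and $Y$ be bounded operators on $L^2(V)$, let $\eta\neq0$, and
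suppose that $M_{t\eta}^*X^*M_{t\eta}\to Y^*$ strongly as $t\to\infty$. If
$XQ_K$ is compact, then $YQ_{K_\eta}=0$.
\end{lem}
\begin{proof}
We have $M_{t\eta}^*U_\sigma M_{t\eta}=M_{t(\sigma\eta-\eta)}U_\sigma$,
which tends weakly to zero unless $\sigma\eta=\eta$. Hence
$M_{t\eta}^*Q_KM_{t\eta}$ converges weakly to $\kappa Q_{K_\eta}$, where
$\kappa=\#K_\eta/\#K$. For $u,v\in L^2(V)$ it follows that
\[
\pdi{XQ_KM_{t\eta}u,M_{t\eta}v}
=\pdi{M_{t\eta}^*Q_KM_{t\eta}u,\,M_{t\eta}^*X^*M_{t\eta}v}
\longrightarrow\kappa\pdi{YQ_{K_\eta}u,v}.
\]
The left-hand side tends to zero, because $XQ_K$ is compact and
$M_{t\eta}u\to0$ weakly.
\end{proof}

\begin{prop}\label{product of symbols}
The space $H^2_\chi(V)$ is infinite-dimensional. If
$g_1,\ldots,g_q\in L^\infty(V)$ are $G$-invariant and
$T_{g_1}\cdots T_{g_q}$ is compact on $H^2_\chi(V)$, then
$g_1\cdots g_q=0$ almost everywhere.
\end{prop}
\begin{proof}
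Each element of $G$ other than the identity fixes only a proper subspace of
$V$, so there is a nonzero $\eta\in\Omega$ with trivial stabilizer. We have
$M_{t\eta}^*PM_{t\eta}\to I$ strongly. Thus Lemma \ref{limit operator}
applies with $K=G$,
\[
X=Pg_1P\cdots Pg_qP\quad\text{and}\quad Y=g_1\cdots g_q,
\]
and it gives $Y=0$. Taking $q=1$ and $g_1=1$, we see that the identity
operator of $H^2_\chi(V)$ is not compact.
\end{proof}

Fix a primitive idempotent $c$. For a function $f$ on $V$ and
$w\in V_c^\perp$ we write
\[
f^w(v)=f(v+w),\quad v\in V_c.
\]
Let $G'$ be the group of those $\sigma\in G$ that fix every point of
$V_c^\perp$. Its elements preserve $V_c$, and restriction identifies $G'$
with a group of automorphisms of $V_c$. Let $\chi'$ be the restriction of
$\chi$ to $G'$. If $f$ is $G$-invariant, then $f^w$ is $G'$-invariant for
almost every $w$.

\begin{prop}\label{fibers}
Let $f_1,\ldots,f_m\in L^\infty(V)$ be $G$-invariant, and suppose that
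$T_{f_1}\cdots T_{f_m}$ is compact on $H^2_\chi(V)$. Then, for almost every
$w\in V_c^\perp$,
\[
T_{f_1^w}\cdots T_{f_m^w}=0\quad\text{on }H^2_{\chi'}(V_c).
\]
\end{prop}
\begin{proof}
Let $P_c$ be the Fourier multiplier on $L^2(V)$ given by the indicator
function of $\{\xi\colon\xi_c\in\Omega_c\}$. By Lemma \ref{limit cone},
$M_{tc}^*PM_{tc}\to P_c$ strongly. Hence Lemma \ref{limit operator} applies
with $K=G$, $\eta=c$ and
\[
X=Pf_1P\cdots Pf_mP,\qquad Y=P_cf_1P_c\cdots P_cf_mP_c.
\]
It gives $YQ_{G_c}=0$.

Each $\sigma\in G\setminus G'$ fixes only a proper subspace of $V_c^\perp$.
So we can choose a nonzero $\eta\in V_c^\perp$ with $G_\eta=G'$. Note that
$G'\subset G_c$, since $c\in V_c^\perp$. The operators $M_{t\eta}$ commute
with $P_c$, and hence with $Y^*$. A second application of Lemma
\ref{limit operator}, with $X=Y$ and $K=G_c$, shows that $YQ_{G'}=0$.

Finally, identify $L^2(V)$ with $L^2(V_c^\perp;L^2(V_c))$. The operators
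$P_c$, $f_j$ and $Q_{G'}$ all act fiberwise. On the fiber over $w$, they are
the projection onto $H^2(V_c)$, multiplication by $f_j^w$, and the
projection associated with $(G',\chi')$, respectively. A fiberwise operator
is zero only if almost all its fibers are zero.
\end{proof}

\section{Zero products}
\label{sec: Zero products}

The results of the last two sections combine by induction on the rank. When
$m=2$, the assumption on $f_2,\ldots,f_{m-1}$ below is void.

\begin{thm}\label{main}
Let $V\neq\{0\}$ be a Euclidean Jordan algebra, let $G$ and $\chi$ be as in
Section \ref{Hardy spaces}, and let $f_1,\ldots,f_m\in L^\infty(V)$,
$m\geq2$, be $G$-invariant. Assume that $f_1$ and $f_m$ are nonzero, and that
$f_2,\ldots,f_{m-1}$ vanish only on null sets. Denote by $A$ the restriction
of $T_{f_1}\cdots T_{f_m}$ to $H^2_\chi(V)$. Then:
\begin{enumerate}
\item If $A$ is compact, the sets $\{f_1\neq0\}$ and $\{f_m\neq0\}$ are
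$\Delta$-disjoint, and $T_{f_1}$ and $T_{f_m}$ are injective with dense
range on $H^2_\chi(V)$.
\item The operator $A$ has infinite rank.
\end{enumerate}
\end{thm}
\begin{proof}
Let $r\geq1$ be the rank of $V$, and assume that the theorem holds in all
smaller positive ranks, for all groups and characters.

Suppose that $A$ is compact. Put $E=\{f_1\neq0\}$ and $F=\{f_m\neq0\}$, and
fix a primitive idempotent $c$. For almost every $w\in V_c^\perp$, the
conclusion of Proposition \ref{fibers} holds and the functions
$f_2^w,\ldots,f_{m-1}^w$ vanish only on null subsets of $V_c$. For such $w$
we claim that
\begin{equation}\label{alternative}
f_1^w=0\ \text{a.e.}\quad\text{or}\quad f_m^w=0\ \text{a.e.}
\end{equation}
If $r\geq2$, this follows from the second assertion of the theorem for
$V_c$. If $r=1$, then $V_c=\{0\}$ and $G'$ is trivial. Proposition
\ref{fibers} then says that the product of the numbers $f_j(w)$ is zero, and
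\eqref{alternative} follows again.

Consider the non-negative function
\[
C(v)=\int_V1_E(x+v)\,1_F(x)\,e^{-\pdi{x,x}}\,dx,\quad v\in V.
\]
It is continuous, being the correlation of a bounded function with an
integrable one. For $v\in V_c$, the points $x$ and $x+v$ lie in the same
fiber $w+V_c$. Therefore \eqref{alternative} and Tonelli's theorem give
$\int_{V_c}C(v)\,dv=0$. By continuity, $C$ vanishes at every point of $V_c$.
Since $c$ was arbitrary, \eqref{null cone} shows that $C=0$ on $\cN$. This
means that $E$ and $F$ are $\Delta$-disjoint.

Both sets have positive measure. By Corollary \ref{injective}, the operators
$T_{f_1}$, $T_{f_m}$ and their adjoints are injective on $H^2(V)$, and hence
on the reducing subspace $H^2_\chi(V)$. This proves the first assertion.

Now suppose that $A$ has finite rank, and write $A=T_{f_1}BT_{f_m}$ on
$H^2_\chi(V)$. Here $B=T_{f_2}\cdots T_{f_{m-1}}$, or $B=I$ if $m=2$. By the
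first assertion, $T_{f_1}$ is injective, so $BT_{f_m}$ has finite rank. As
$T_{f_m}$ has dense range, $B$ has finite rank too. This contradicts
Proposition \ref{product of symbols}.
\end{proof}

Taking $m=2$ and the trivial group, and returning to $S$ by means of
\eqref{Cayley}, we obtain the solution of the zero-product problem.

\begin{cor}\label{tube type}
Let $D$ be a bounded symmetric domain of tube type and let
$f,g\in L^\infty(S)$. If $T_fT_g$ has finite rank on $H^2(S)$, in particular
if $T_fT_g=0$, then $f=0$ or $g=0$ almost everywhere. If $f$ and $g$ are
nonzero and $T_fT_g$ is compact, then $T_fT_g$ is injective and has dense
range.
\end{cor}

For $V=\bR$ and $V=\bR^n$, the first statement gives back the theorems of
Brown and Halmos \cite{BH} and of Ding \cite{Ding}.

The Fourier transform takes $H^2(V)$ onto $L^2(\Omega)$. It turns $T_f$ into
the Wiener--Hopf operator with symbol $f$, that is, the compression to
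$L^2(\Omega)$ of a bounded convolution operator on $L^2(V)$. Thus we have:

\begin{cor}
The product of two nonzero Wiener--Hopf operators on a symmetric cone has
infinite rank. This applies, in particular, to the forward light cone and to
the cones of positive definite real and complex matrices.
\end{cor}

Next, let $V=\bR^n$, let $G$ be the symmetric group and let $\chi$ be the
sign character. Then $H^2_\chi(V)$ is unitarily equivalent to the Hardy space
of the symmetrized polydisc \cite{DS,GS}. Similarly, let $V$ be the algebra
of real symmetric $2\times2$ matrices, let $G$ be generated by the change of
sign of the off-diagonal entries, and let $\chi$ be its nontrivial
character. This gives the Hardy space of the tetrablock \cite{GS,JKMP}. In
both cases the Toeplitz operators of the quotient domain correspond to the
restrictions to $H^2_\chi(V)$ of the operators $T_f$ with $G$-invariant
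symbols. Theorem \ref{main} yields:

\begin{cor}
On the Hardy space of the symmetrized polydisc, and on that of the
tetrablock, the product of two Toeplitz operators with nonzero bounded
symbols has infinite rank.
\end{cor}

\section{Domains that are not of tube type}
\label{sec: Non tube}

Let now $D=D_1\times\cdots\times D_p\subset\bC^n$ be any bounded symmetric
domain, with irreducible factors $D_j$ of dimensions $n_j$ and ranks $r_j$.
We use the following standard facts; see \cite{Up96}. The Shilov boundary
$S$ is a compact smooth manifold, homogeneous under the linear automorphisms
of $D$, and $S=-S$. Its real dimension is at least $n$, with equality exactly
when $D$ is of tube type. For $u\in L^2(S)$, the function $Pu$ is the radial
limit of
\[
z\longmapsto\int_Ss(z,w)u(w)\,dw,\quad z\in D,
\]
where the Szeg\H{o} kernel is
$s(z,w)=\prod_jh_j(z_j,w_j)^{-n_j/r_j}$. Each $h_j$ is a polynomial in $z_j$
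and $\cj{w_j}$, and $h_j(-a_j,a_j)=2^{r_j}$ for $a\in S$.

The next lemma shows that compact products of nonzero Toeplitz operators
exist on every such domain. In particular, ``finite rank'' cannot be
replaced by ``compact'' in the first statement of Corollary \ref{tube type}.

\begin{lem}\label{compact products}
Every $a\in S$ has an open neighborhood $U\subset\bC^n$ such that $T_fT_g$ is
compact whenever $g\in L^\infty(S)$ vanishes outside $U$ and
$f\in L^\infty(S)$ vanishes outside $-U$.
\end{lem}
\begin{proof}
Since no $h_j$ vanishes at $(-a_j,a_j)$, we can choose $U$ so that $s$ is
bounded on $(D\cap(-U))\times(S\cap U)$. Passing to radial limits, we see
that $1_{-U}P1_U$ is bounded from $L^2(S)$ into $L^\infty(S)$. Hence it is a
Hilbert--Schmidt operator on $L^2(S)$, and
$T_fT_g=Pf(1_{-U}P1_U)g$ is compact on $H^2(S)$.
\end{proof}

\begin{thm}\label{characterization}
A bounded symmetric domain is of tube type if and only if every compact
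product $T_fT_g$, with $f,g\in L^\infty(S)$ nonzero, is injective on
$H^2(S)$.
\end{thm}
\begin{proof}
One implication is contained in Corollary \ref{tube type}. Suppose that $D$
is not of tube type. Then $\dim_\bR S>n$, so the spaces $T_xS\cap iT_xS$ are
nonzero. By homogeneity they form a smooth subbundle of the tangent bundle.

Fix $a\in S$ and take $U$ as in Lemma \ref{compact products}. After shrinking
$U$, there is a nowhere vanishing smooth complex vector field $Z$ of type
$(0,1)$ on $S\cap U$, tangent to $S$. It annihilates the restrictions of all
holomorphic polynomials. Let $Z^*$ be its formal adjoint in $L^2(S)$, and
choose $\varphi\in C_c^\infty(S\cap U)$ such that $g=Z^*\varphi$ is not zero.
For every holomorphic polynomial $q$,
\[
\pdi{g,q}=\pdi{\varphi,Zq}=0.
\]
Thus $T_g1=Pg=0$. If $f$ is any nonzero smooth function supported in
$S\cap(-U)$, then $T_fT_g$ is compact and annihilates the constants.
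\end{proof}

Theorem \ref{characterization} shows that our argument, which goes through
injectivity, cannot be extended beyond tube type. It does not produce a zero
product. We have not decided the zero-product problem for the remaining
domains, among them the unit ball of $\bC^n$ with $n\geq2$. Nor do we treat
products of three or more operators in which an inner symbol vanishes on a
set of positive measure.

\end{document}
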